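\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\bG}{\mathbf G}
\newcommand{\wX}{\widetilde X}
\newcommand{\wA}{\widetilde A}
\newcommand{\wB}{\widetilde B}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
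\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mixed motives and linear forms in a single $L$-value]{Mixed motives and linear forms in a single Dirichlet $L$-value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eskandari, Murty and Nemoto attached to the Catalan constant $\bG$ a 2-dimensional motive and a family of double integrals with values in $\Q+\Q\bG$. We extend both to $L(n,\chi)$ for every $n\geq2$ and every Dirichlet character $\chi$, with explicit coefficients and denominator bounds for poles of any order. For every odd $n\geq3$ we also realize the 2-dimensional motive of $\zeta(n)$ as a single relative cohomology group of a smooth $n$-fold over $\Q$. This solves a problem raised by Brown and Dupont, who had settled the case $n=3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

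\section{Introduction}

\subsection{Motivation and context}
An irrationality proof for a number $\alpha$ in the style of Ap\'ery needs many small numbers $a+b\alpha$ with $a,b\in\Q$. Brown \cite{Br16} proposed to take them from geometry. If $\alpha$ is the nontrivial period of a 2-dimensional motive cut out of the cohomology of explicit varieties, then every differential form that represents a class in this motive integrates to such a number. The obstacle is that the natural motives are too large. They have pieces of intermediate weight, which bring further periods into the linear forms.

The basic example is $\zeta(n)$ for odd $n\geq3$. There is an extension of $\Q(-n)$ by $\Q(0)$ with period matrix
\begin{equation}\label{eq:zeta}
\begin{pmatrix}1&\zeta(n)\\0&(2\pi i)^n\end{pmatrix}
\end{equation}
(see \cite{DG}), and one asks for a \emph{geometric} construction of it: one that starts from relative cohomology groups and takes kernels and cokernels of geometrically defined maps. Brown \cite{Br16} and Dupont \cite{Du} found such constructions for $n=3$. For larger $n$, Dupont's motive carries all of $\zeta(3),\zeta(5),\dots,\zeta(n)$, and the problem is recorded as open in \cite[\S2.4]{Du} and \cite[\S1.1]{EMN}.

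Eskandari, Murty and Nemoto \cite{EMN} solved the analogous problem for the Catalan constant $\bG=L(2,\chi_{-4})$. They deduced that
\begin{equation}\label{eq:EMN}
\int_{u,\,v,\,1-u-v\,\geq\,0}\frac{F(u,v)\,du\,dv}{(1-u^2-v^2)^{t+1}}\ \in\ \Q+\Q\bG
\end{equation}
whenever $F\in\Q[u,v]$ is invariant under a quarter turn and vanishes to order at least $t$ at $(1,0)$. (This is the form of their main theorem given in \cite[\S7.2]{EMN}.) They compute the coefficients by a recursion on $t$, and bound the denominators for $t=0$. Eskandari has since compared these integrals with hypergeometric ones \cite{Es1} and improved the explicit approximations to $\bG$ \cite{Es2}. Proofs by determinants of the irrationality of $\bG$ and of $\zeta(5)$ have appeared in the preprints \cite{OA} and \cite{Fa}. These later works concern the Diophantine side of the subject.

Here we treat all weights and all characters at once. Fix $n\geq2$ and $N\geq1$, and put $d=n-1$ and $\kappa=N^d\,d!$. Let
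\[
\cO=\Q[z,x_1,y_1,\dots,x_d,y_d]/(x_iy_i-z^N:1\leq i\leq d),\qquad h=\prod_{i=1}^d(1-x_i),
\]
and let $I$ be the ideal $(1-z,h)$ of $\cO$. Our integrands are
\[
\omega=\frac{dz}{1-z}\wedge\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d},\qquad
\omega_{F,t}=\frac{F}{(1-z)^t}\,\omega\quad(t\geq0,\ F\in I^t).
\]
Equivalently, they are the forms $f\omega$ with $f$ in the ring $R=\cO[h/(1-z)]$. For an $N$-th root of unity $\zeta\in\mu_N$, the domain of integration is
\[
\Delta_\zeta=\{z=\zeta r,\ \ 0<r<1,\ \ r^N<x_i<1\text{ for all }i\},
\]
oriented by $(r,x_1,\dots,x_d)$. A basis of $\cO$ is given by the monomials
\[
m_{k,\alpha}=z^k\prod_{\alpha_i>0}x_i^{\alpha_i}\prod_{\alpha_i<0}y_i^{-\alpha_i}\qquad(k\geq0,\ \alpha\in\Z^d).
\]
Coefficients always refer to this basis. We give $m_{k,\alpha}$ the degree $k+N|\alpha|$, where $|\alpha|=\sum|\alpha_i|$, and write $F_0\in\Q[z]$ for the part of $F$ with $\alpha=0$. Let $\ell_m=\operatorname{lcm}(1,\dots,m)$, with $\ell_0=1$.

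\begin{thm}\label{thm:forms}
Let $t\geq0$ and $F\in I^t$, and put $b_{F,t}=(-1)^tF_0^{(t)}(1)/t!$.
\begin{enumerate}
\item[(a)] There are $a_1,\dots,a_N\in\Q$ such that for every $\zeta\in\mu_N$,
\[
\int_{\Delta_\zeta}\omega_{F,t}=\sum_{k=1}^Na_k\zeta^k+\kappa\,b_{F,t}\Li_n(\zeta),
\]
the integral being absolutely convergent.
\item[(b)] If $F$ has integer coefficients, then $b_{F,t}$ and all $\ell_\delta^{\,n}a_k$ are integers, where $\delta=\deg F+dNt$. If $h^t$ divides $F$, one may take $\delta=\deg F$.
\item[(c)] Let $W$ be a smooth irreducible variety over a field $K\subset\C$, with a morphism $W\to\Spec R$ such that $z(1-z)$ is not identically zero on $W$. Then on $W$ the form $\omega_{F,t}-b_{F,t}\,\omega$ is the differential of a regular form defined over $K$.
\end{enumerate}
\end{thm}

Any function $\chi$ on $\Z/N\Z$ can be written as $\chi(k)=\sum_\zeta\widehat\chi(\zeta)\zeta^k$. Thus (a) gives
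\begin{equation}\label{eq:L}
\sum_{\zeta\in\mu_N}\widehat\chi(\zeta)\int_{\Delta_\zeta}\omega_{F,t}=\sum_{k=1}^Na_k\chi(k)+\kappa\,b_{F,t}\,L(n,\chi),
\end{equation}
a linear form in $1$ and $L(n,\chi)$ with no term of intermediate weight. The $a_k$ are computed in \S\ref{sec:II}.

Part (c) allows other domains of integration. For $n=2$ it yields the following statement, where $\Cl_2(\theta)=\operatorname{Im}\Li_2(e^{i\theta})$.

\begin{cor}\label{cor:polygon}
Let $N\geq3$, $\xi=e^{2\pi i/N}$ and $K=\Q(\xi)$. Let $\mathcal T$ be the triangle with vertices $0,1,\xi$ in the plane of $u+iv$. Suppose that $F\in K[u+iv,u-iv]$ is invariant under rotation by $2\pi/N$ and vanishes to order at least $t$ at the vertex $1$. Let $F_0(r^2)$ be the mean of $F$ on the circle of radius $r$ about $0$. Then
\[
\int_{\mathcal T}\frac{F\,du\,dv}{(1-u^2-v^2)^{t+1}}\ \in\ iK+\frac{(-1)^tF_0^{(t)}(1)}{t!}\,\Cl_2(2\pi/N).
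\]
\end{cor}

For $N=4$ and $F\in\Q[u,v]$ this is \eqref{eq:EMN}, since $\Cl_2(\pi/2)=\bG$ and the integral is real. So the main theorem of \cite{EMN} follows from the case $(n,N)=(2,4)$ of Theorem~\ref{thm:forms}, with a closed formula for the coefficient of $\bG$. For instance, $F=u^4v^4$ has $F_0=\frac3{128}z^4$, and $t=2$ gives the coefficient $\frac9{64}$ found in \cite{EMN}.

In higher weight the ring of integrands cannot be enlarged.

\begin{prop}\label{prop:max}
Let $n\geq3$, and let $R'$ be a ring with $R\subsetneq R'\subset\cO[1/(1-z)]$. Then there are $g\in R'$ and $a_1,\dots,a_N\in\Q$ such that $\int_{\Delta_\zeta}g\omega$ converges absolutely to $\sum_ka_k\zeta^k+\Li_{n-1}(\zeta)$ for every $\zeta\in\mu_N$.
\end{prop}

The reason for Theorem~\ref{thm:forms}(a) is a motive without intermediate weights. The same motive gives our geometric results. Periods of motives with coefficients in $\Q(\chi)$ are evaluated through the inclusion $\Q(\chi)\subset\C$.

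\begin{thm}\label{thm:motive}
Let $n\geq2$, let $\chi$ be a primitive character modulo $N$, and let $\mathfrak g$ be the Gauss sum of $\overline\chi$. The construction of \S\ref{sec:C} gives a 2-dimensional motive $C(n,\chi)$ over $\Q$, with coefficients in $\Q(\chi)$ and period matrix
\[
\begin{pmatrix}1&L(n,\chi)\\0&(2\pi i)^n/\mathfrak g\end{pmatrix}.
\]
It is obtained from one relative cohomology group by taking an eigenspace of an involution, then a quotient by an Artin motive, then a twist by an Artin motive of rank one. It is a nonsplit extension if $\chi(-1)=(-1)^{n-1}$.
\end{thm}

For odd zeta values, no kernel or cokernel is needed.

\begin{thm}\label{thm:smooth}
Let $n\geq3$ be odd and let $\zeta$ be a root of unity. There are a smooth projective variety $\mathcal X$ of dimension $n$ over $\Q(\zeta)$ and a simple normal crossing divisor $\mathcal A\cup\mathcal B$ on it such that $H^n(\mathcal X\setminus\mathcal A,\mathcal B\setminus\mathcal A)$ is an extension of $\Q(-n)$ by $\Q(0)$ with period matrix
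\[
\begin{pmatrix}1&\Li_n(\zeta)\\0&(2\pi i)^n\end{pmatrix}.
\]
For $\zeta=1$ this is a nonsplit extension over $\Q$ with period matrix \eqref{eq:zeta}.
\end{thm}

The dimension is the least possible, because weight $2n$ does not occur in the cohomology of a pair of dimension less than $n$.

Here is an example of the linear forms. Take $N=1$, $n\geq3$ and
\[
f=\frac{z}{(1-z)^2}\prod_{i=1}^d(1-x_i)(1-y_i).
\]
Then $f\in R$, since $1-y_i=(1-z)-y_i(1-x_i)$. On $\Delta_1$ we have $(1-x_i)(1-y_i)\leq(1-\sqrt z)^2$, whence $0<f\leq(\sqrt2-1)^4$. So the integrals of $f^m\omega$ are positive linear forms in $1$ and $\zeta(n)$ that decay geometrically. For $m=1$ and $n=3,5$ they equal
\[
10\,\zeta(3)-12=0.0205\ldots\qquad\text{and}\qquad1344\,\zeta(5)-\frac{451529}{324}=0.0228\ldots
\]
The bound in Theorem~\ref{thm:forms}(b) is too large to deduce irrationality from these forms, and we prove no new irrationality statement. We also do not obtain Theorem~\ref{thm:smooth} for even $n$.

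Several ingredients are borrowed. The use of blow-ups, a Gysin sequence and a symmetry follows \cite{EMN} and \cite{Du}, and the blow-up technique goes back to \cite{Te} and \cite{GM}. We blow up in the order of De Concini and Procesi \cite{DP}. The variety $\Spec\cO$ is a fibre power of a Kummer family. The relation between polylogarithms and powers of the Kummer motive, which split at roots of unity, is due to Beilinson and Deligne \cite{BD}; see \cite{DF} for its realization by relative cohomology. Related extensions also arise from hyperbolic manifolds \cite{Go,Br13}. What is new here is therefore the construction of the extensions and of the linear forms, not the existence of the extensions. Finally, the case $t=0$, $F\in\Q[z]$ of Theorem~\ref{thm:forms}(a) is classical, and our integration by parts is modelled on Beukers \cite{Be}.

\subsection{Contents of the paper}
After the conventions of \S\ref{sec:setting}, we construct in \S\ref{sec:M} a smooth variety $V$ with an involution $\iota$ and two boundary divisors $Y\subset Y^+$. In \S\ref{sec:Betti} we compute the Betti realization of $M=H^n(V,Y^+)$. It contains one unwanted cycle for each exceptional divisor of $Y^+$ that is not in $Y$.

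Section~\ref{sec:C} contains the main step. Dropping these divisors from the boundary removes the unwanted cycles. It also creates new cohomology, but a parity argument shows that $\iota$ has opposite signs on the new and the old classes of degree $n$. This proves Theorem~\ref{thm:motive}. In \S\ref{sec:smooth} we divide by $\iota$ and prove Theorem~\ref{thm:smooth}.

The last three sections concern linear forms. Section~\ref{sec:I} gives a motivic proof of Theorem~\ref{thm:forms}(a). Section~\ref{sec:II} computes the coefficients and proves (b). Section~\ref{sec:III} proves (c), Corollary~\ref{cor:polygon} and Proposition~\ref{prop:max}.

\section{The motivic setting and notation}\label{sec:setting}
We work with Nori motives over a number field $K\subset\C$; see \cite{HM} and the summary in \cite[\S2]{EMN}. They form an abelian tensor category with faithful exact Betti, de Rham and Hodge realizations. It contains the relative cohomology $H^k(V,Y)$ of a variety and a closed subvariety, and it has K\"unneth isomorphisms, long exact sequences of triples, and Gysin sequences. We use Gysin sequences only for smooth subvarieties transverse to the boundary. Homology always means singular homology of the complex points with rational coefficients. We need three standard facts.

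\begin{enumerate}
\item[(F1)] A proper morphism $V'\to V$ that is an isomorphism over $V\setminus Y$ induces isomorphisms $H^k(V,Y)\simeq H^k(V',Y')$, where $Y'$ is the preimage of $Y$.
\item[(F2)] Let $V$ be smooth of dimension $n$, and let $\dim Y<n$. A regular $n$-form on $V$ has a class in $H^n_{\mathrm{dR}}(V,Y)$. An oriented semialgebraic $n$-manifold that is closed in $(V\setminus Y)(\C)$ and relatively compact in $V(\C)$ has a class in $H_n(V,Y)$. The period pairing of the two classes is the integral, which converges absolutely.
\item[(F3)] A wedge product of forms $\dlog f=df/f$ has at most a simple pole along any prime divisor of a smooth variety. In particular, if the form in (F2) is such a product, then its class lies in the step $F^n$ of the Hodge filtration.
\end{enumerate}

In (F2) and (F3), resolution of singularities and (F1) reduce the assertions to the usual case of normal crossings. We write $[d]=\{1,\dots,d\}$.

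\section{Construction of the motive $M$}\label{sec:M}
Fix $K$ and a subscheme $Z\subset\mu_N$ in one of two ways: $K=\Q$ and $Z=\mu_N$, or $K=\Q(\zeta)$ and $Z=\{\zeta\}$. Let $X=\Spec(\cO\otimes K)$, and put
\[
A=\{z=1\}\simeq\Gm^d,\qquad B=\Bigl\{z\prod_i(1-x_i)(1-y_i)=0\Bigr\}.
\]
The open set $z\neq0$ is a torus with coordinates $z,x_1,\dots,x_d$. Let $\iota$ be the involution of $X$ that fixes $z$ and exchanges $x_i$ with $y_i$ for all $i$.

\subsection{The blow-up}
For nonempty $S\subset[d]$ let
\[
T_S=\{z^N=1,\ x_i=1\text{ for }i\in S\}\subset B.
\]
Blow up $T_{[d]}$, then the strict transforms of the $T_S$ with $|S|=d-1$, and so on down to $|S|=1$. Each $T_S$ is stable under $\iota$, so $\iota$ lifts. Then resolve the singularities equivariantly \cite{Ko}, changing nothing over $z\neq0$. We obtain $\pi\colon\wX\to X$ with $\wX$ smooth and quasi-projective.

For $\zeta\in\mu_N$, let $E_{S,\zeta}$ be the part over $z=\zeta$ of the exceptional divisor of $T_S$. Let $E_{\emptyset,\zeta}$ be the strict transform of $\{z=\zeta\}$, and put $\wA=E_{\emptyset,1}$. Let $\wB$ be the union of $\pi^{-1}\{z=0\}$ and the strict transforms of the divisors $\{x_i=1\}$ and $\{y_i=1\}$.

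\begin{defn}
Put
\[
V=\wX\setminus\wA,\qquad Y^+=V\cap\pi^{-1}(B),\qquad Y=V\cap\Bigl(\wB\cup\bigcup_{\zeta\in Z}E_{[d],\zeta}\Bigr),
\]
and let $M=H^n(V,Y^+)$.
\end{defn}

The involution $\iota$ preserves $V$, $Y^+$ and $Y$. The components of $Y^+$ not in $Y$ are the $V\cap E_{S,\zeta}$ with $(S,\zeta)$ in the set
\[
\mathcal S=\{(S,\zeta):S\neq\emptyset,\ \zeta\in\mu_N\}\setminus\bigl(\{[d]\}\times Z\bigr).
\]

\subsection{Charts}\label{sec:charts}
Over $z\neq0$ the functions $v_0=1-z^N$ and $v_i=1-x_i$ are \'etale coordinates on $X$, and the $T_S$ are coordinate subspaces. Put $w_i=v_i/v_0$. This part of $\wX$ is covered by charts indexed by sequences $(j_1,\dots,j_k)$ of distinct elements of $[d]$, with $0\leq k\leq d$. Write $j_0=0$ and $S_r=[d]\setminus\{j_{r+1},\dots,j_k\}$. The \'etale coordinates of the chart are
\begin{equation}\label{eq:chart}
w_i\ \ (i\in S_0),\qquad q_r=v_{j_r}/v_{j_{r+1}}\ \ (0\leq r<k),\qquad q_k=v_{j_k},
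\end{equation}
and $q_r=0$ is the equation of $\bigcup_\zeta E_{S_r,\zeta}$.

This follows by induction on $d$. The chart of the first blow-up in which one divides by $v_0$ meets no later centre. In the chart where one divides by $v_j$, with $j\geq1$, the later centres form the same configuration for the index set $[d]\setminus\{j\}$.

The charts show that $E_{S,\zeta}$ and $E_{S',\zeta}$ meet only if $S$ and $S'$ are nested. Since $w_{j_r}=(q_0\cdots q_{r-1})^{-1}$, each $w_i$ is a morphism to $\PP^1$ over $z\neq0$. Its fibres over $0$ and $1$ are the strict transforms of $\{x_i=1\}$ and $\{y_i=1\}$.

If $k\geq1$, a point with $q_0\neq0$ also lies in the chart $(j_2,\dots,j_k)$. So every point lies in a chart in which either $k=0$ or $q_0$ vanishes at the point. In such a chart $w_j=\infty$ at the point for all $j\notin S_0$. Hence $\wA\cup\pi^{-1}(B)$ has simple normal crossings over $z\neq0$. Finally, $\iota^*x_i=z^N/x_i$ gives
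\begin{equation}\label{eq:iota}
\iota^*w_i=(1-w_i)/x_i.
\end{equation}

\begin{lem}\label{lem:E}
Let $S\neq\emptyset$. Over $\C$ there is an $\iota$-equivariant decomposition $E_{S,\zeta}\simeq T\times\Phi_S$ into smooth factors, with the following properties.
\begin{enumerate}
\item[(a)] The $x_j$ with $j\notin S$ give a proper morphism $T\to\Gm^{[d]\setminus S}$. It is an isomorphism outside the locus $\partial T$ where some $x_j$ equals $1$, and $\iota$ acts by $x_j\mapsto1/x_j$. The intersection of $E_{S,\zeta}$ with $\bigcup_{S'\supsetneq S}E_{S',\zeta}$ is $\partial T\times\Phi_S$.
\item[(b)] The $w_i$ with $i\in S$ give a morphism $\Phi_S\to(\PP^1)^S$. For $J\subset S$, let $\Phi_{S,J}$ be the locus where $w_i=\infty$ exactly for $i\in J$. Then
\[
\Phi_{S,J}\simeq\A^{S\setminus J}\times\Pi_J,
\]
where the first factor has coordinates $w_i$, and $\Pi_J$ is a smooth projective toric variety (a point if $J=\emptyset$). The involution acts by $w_i\mapsto1-w_i$ on the first factor and trivially on $\Pi_J$.
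\item[(c)] Each $\Phi_{S,J}$ is transverse to the divisor $\partial\Phi_S$ where some $w_i$ equals $0$ or $1$. The intersection of $E_{S,\zeta}$ with $E_{\emptyset,\zeta}$ is $T\times\Phi_{S,S}$.
\end{enumerate}
\end{lem}

\begin{proof}
A chart meets $E_{S,\zeta}$ when $S=S_r$ for some $r$. To choose such a chart is to choose independently an ordering $(j_{r+1},\dots,j_k)$ of $[d]\setminus S$ and a sequence $(j_1,\dots,j_r)$ in $S$. The coordinates on $\{q_r=0\}$ split accordingly. The functions $q_{r+1},\dots,q_k$ are Laurent monomials in the $v_j$ with $j\notin S$, and they are the charts of the toric blow-up $T$. The remaining coordinates are Laurent monomials in the $w_i$ with $i\in S$, and they define $\Phi_S$. Each $v_j$ with $j\notin S$ is a product of some of $q_{r+1},\dots,q_k$, and $v_{j_{r+1}}$ is the product of all of them. This gives the decomposition and the description of $\partial T$.

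On $E_{S,\zeta}$ we have $z^N=1$ and $x_i=1$ for $i\in S$. By \eqref{eq:iota}, $\iota$ therefore acts by $x_j\mapsto1/x_j$ and $w_i\mapsto1-w_i$, and so respects the product.

Clearly $\Phi_{S,\emptyset}=\A^S$. For $J\neq\emptyset$, the stratum $\Phi_{S,J}$ is the divisor $q_0=0$ in the charts with $S_0=S\setminus J$. This gives (c). These charts correspond to the orderings $(j_1,\dots,j_r)$ of $J$. On the stratum their coordinates are the $w_i$ with $i\in S\setminus J$ and the ratios $w_{j_1}/w_{j_2},\dots,w_{j_{r-1}}/w_{j_r}$. The ratios are the standard charts of the permutohedral toric variety, which we take as $\Pi_J$. The involution multiplies $w_j/w_{j'}$ by $(1-1/w_j)/(1-1/w_{j'})$, which equals $1$ on the stratum.
\end{proof}

\subsection{Regular forms}
Besides $\omega$, we shall use in \S\ref{sec:III} the $(n-1)$-forms
\[
\theta_0=z\bigwedge_{j}\dlog y_j,\qquad
\theta_i=\frac{1-x_i}{1-z}\,dz\wedge\bigwedge_{j\neq i}\dlog x_j\quad(i\in[d]).
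\]

\begin{lem}\label{lem:regular}
The forms $\omega,\theta_0,\dots,\theta_d$ are regular on every variety $W$ as in Theorem~\ref{thm:forms}(c). The variety $V$ is such a variety. Hence every $\omega_{F,t}$ with $F\in I^t$ is regular on $V$ and has a class in $M_{\mathrm{dR}}$.
\end{lem}

\begin{proof}
It suffices to check regularity along a prime divisor of $W$. If neither $z$ nor $1-z$ vanishes on it, then the $x_i$ and $y_i$ are units there and the claim is clear. If $z$ vanishes on it, then each form is $z$ times a regular function times a product of $\dlog$'s, and (F3) applies.

Suppose that $1-z$ vanishes on it. Then so does $h$, because $h/(1-z)$ is regular. The $x_i$ and $y_i$ are units, so $\theta_0$ is regular. Write $\dlog x_j=-x_j^{-1}(1-x_j)\dlog(1-x_j)$; if $x_j$ is identically $1$, then $\omega$ and all $\theta_i$ with $i\geq1$ are zero. We see that each of these forms is $h$ times a unit times a product of $\dlog$'s, and (F3) applies again.

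It remains to show that $h/(1-z)$ is regular at a point of $V$ with $z=1$. Take a chart with $k=0$ or with $q_0=0$ at the point. Then $S_0\neq\emptyset$, since otherwise the point would lie on $\wA$. For $i\in S_0$ we have $1-x_i=(1-z^N)w_i$.
\end{proof}

\section{The Betti realization of $M$}\label{sec:Betti}
For nonempty $S\subset[d]$ and $\zeta\in\mu_N$, let
\[
\Gamma_{S,\zeta}=\{z=\zeta r,\ \ 0<r<1,\ \ r^N<x_i<1\ (i\in S),\ \ |x_j|=2\ (j\notin S)\}.
\]
Thus $\Gamma_{[d],\zeta}=\Delta_\zeta$. These manifolds are closed in $X\setminus B$ and relatively compact in $X$.

\begin{lem}\label{lem:XB}
The group $H_k(X,B)$ vanishes for $k\neq n$. The $\Gamma_{S,\zeta}$ form a basis of $H_n(X,B)$, and $\iota$ acts on this group by $(-1)^d$.
\end{lem}

\begin{proof}
Consider the map $z\colon X(\C)\to\C$. The fibre over $0$ lies in $B$. The fibre of $(X,B)$ over $z\neq0$ is the $d$-th power of the pair $(\C^\times,\{1,z^N\})$, so its homology is concentrated in degree $d$. For $0<z^N<1$ it has a basis $c_S$ indexed by all $S\subset[d]$. Here $c_S$ is the product of the segments $[z^N,1]$ for $i\in S$ and the circles $|x_j|=2$ for $j\notin S$. For $z^N=1$ it has the basis $c_\emptyset$. The pair is locally trivial over $\C\setminus(\{0\}\cup\mu_N)$.

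Whenever $|x_i|$ or $|y_i|$ exceeds $2+|z|^N$, shrink it radially to this value, keeping $z$ fixed. This retracts $(X,B)$ fibrewise onto a pair that is proper over $\C$. By proper base change, $H^k(X,B)=H^{k-d}(\C,\mathcal F)$ for a constructible sheaf $\mathcal F$ whose stalks are the groups $H^d$ of the fibres. Let $\Sigma$ be the union of the segments $[0,\zeta]$. Since $\mathcal F$ is locally constant on the annulus $\C\setminus\Sigma$, we may replace $\C$ by $\Sigma$.

As $\mathcal F_0=0$, the cell decomposition of $\Sigma$ shows that $H_n(X,B)$ and $H_{n-1}(X,B)$ are the kernel and cokernel of the specialization map
\[
\bigoplus_\zeta H_d(\text{fibre over }\zeta/2)\longrightarrow\bigoplus_\zeta H_d(\text{fibre over }\zeta),
\]
and that the other groups vanish. This map sends $c_\emptyset$ to $c_\emptyset$ and kills the other $c_S$. The chain $\Gamma_{S,\zeta}$ meets the fibre over $\zeta/2$ in $c_S$, which gives the basis. Finally, $x\mapsto z^N/x$ changes the sign of the class of the segment and of the class of the circle.
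\end{proof}

Near $z=\zeta$, the lift of $\Gamma_{S,\zeta}$ to $\wX$ lies in an open set with \'etale coordinates $z$, $w_i$ ($i\in S$) and $x_j$ ($j\notin S$). Its closure meets the fibre $z=\zeta$ in the chain
\begin{equation}\label{eq:face}
\{0\leq w_i\leq1\ (i\in S),\ \ |x_j|=2\ (j\notin S)\}\ \subset\ E_{S,\zeta}.
\end{equation}
This chain misses $\wA$, on which all $w_i$ are infinite. So $\Gamma_{S,\zeta}$ has a class in $H_n(V,Y^+)$. For small $\varepsilon>0$, let
\[
\gamma=\{|z-1|=\varepsilon,\ |x_1|=\dots=|x_d|=2\},
\]
oriented so that $\int_\gamma\omega=(2\pi i)^n$.

\begin{prop}\label{prop:M}
There is an exact sequence of motives
\[
0\to H^n(X,B)\to M\xrightarrow{\ \mathrm{Res}\ }\Q(-n)\to0.
\]
The $\Gamma_{S,\zeta}$ and $\gamma$ form a basis of $H_n(V,Y^+)$, and $\gamma$ spans the image of the dual of $\mathrm{Res}$. The involution $\iota$ acts on $M$ by $(-1)^d$.
\end{prop}

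\begin{proof}
Take the Gysin sequence of $\wA$ in the pair $(\wX,\pi^{-1}B)$. By (F1) it reads
\[
H^{n-2}(A,A\cap B)(-1)\to H^n(X,B)\to M\to H^{d}(A,A\cap B)(-1)\to H^{n+1}(X,B).
\]
The pair $(A,A\cap B)$ is the $d$-th power of $(\Gm,\{1\})$. Its cohomology is $\Q(-d)$, placed in degree $d$, and $\iota$ acts on it by $(-1)^d$. The dual of the residue sends a cycle in $A$ to its tube, and $\gamma$ is the tube over a generator. Now apply Lemma~\ref{lem:XB}. Since an involution is semisimple, its action on $M$ is determined by its action on the two ends.
\end{proof}

\section{The motive of a Dirichlet $L$-value}\label{sec:C}

\subsection{Shrinking the boundary}
We compare $M$ with $H^n(V,Y)$ by means of two lemmas on the pair $(Y^+,Y)$.

\begin{lem}\label{lem:parity}
For every $k$, the involution $\iota$ acts on $H^k(Y^+,Y)$ by $(-1)^k$.
\end{lem}

\begin{proof}
Call a graded vector space with an involution \emph{balanced} if the involution acts in degree $k$ by $(-1)^k$. Tensor products and even shifts of balanced spaces are balanced. If $H'\to H\to H''$ is an equivariant exact sequence of graded spaces with $H'$ and $H''$ balanced, then $H$ is balanced. The following are balanced:
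\begin{itemize}
\item $H^*(\Gm,\{1\})$ with $x\mapsto1/x$;
\item $H^*(\A^1,\{0,1\})$ with $w\mapsto1-w$;
\item $H^*(\Pi_J)$ with the identity, because a smooth projective toric variety has no cohomology in odd degrees.
\end{itemize}

Let $Y_m$ be the union of $Y$ and all $V\cap E_{S,\zeta}$ with $|S|\geq m$. Thus $Y=Y_{d+1}\subset\dots\subset Y_1=Y^+$, and it suffices to treat each pair $(Y_m,Y_{m+1})$. The $E_{S,\zeta}$ with $|S|=m$ are pairwise disjoint. By excision, Lemma~\ref{lem:E} and (F1),
\[
H^*(Y_m,Y_{m+1})=\bigoplus_{(S,\zeta)\in\mathcal S,\ |S|=m}H^*(\Gm,\{1\})^{\otimes(d-m)}\otimes H^*(\Phi',\Phi'\cap\partial\Phi_S).
\]
Here $\Phi'=\Phi_S$ if $\zeta\neq1$, and $\Phi'=\Phi_S\setminus\Phi_{S,S}$ if $\zeta=1$.

Build up $\Phi'$ from the open set $\Phi_{S,\emptyset}$ by adding the strata $\Phi_{S,J}$ in order of increasing $|J|$. Each partial union is open, and the stratum just added is smooth, closed in it, and transverse to the boundary. By the Gysin sequences, it suffices to know that each stratum has balanced cohomology relative to $\partial\Phi_S$. This cohomology is
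\[
H^*(\A^1,\{0,1\})^{\otimes|S\setminus J|}\otimes H^*(\Pi_J),
\]
which is balanced.
\end{proof}

\begin{lem}\label{lem:kernel}
The kernel of the boundary map $\partial\colon H_n(V,Y^+)\to H_{n-1}(Y^+,Y)$ has the basis consisting of $\gamma$ and the $\Delta_\zeta$ with $\zeta\in Z$.
\end{lem}

\begin{proof}
These chains have their boundaries in $Y$. By Proposition~\ref{prop:M}, we must show that the $\partial\Gamma_{S,\zeta}$ with $(S,\zeta)\in\mathcal S$ are linearly independent. Up to sign they are the chains \eqref{eq:face}. Since $Y^+\setminus Y$ lies over $\mu_N$, excision allows us to work in one fibre $z=\zeta$ at a time.

Let $\Lambda\subset\Gm\times\PP^1$ be the nodal curve $\{w=\infty\}\cup\{x=1\}$, and let $\Lambda_0=\{(1,0),(1,1)\}$. Then $H_0(\Lambda,\Lambda_0)=0$. The group $H_1(\Lambda,\Lambda_0)$ has a basis formed by the circle $c=\{|x|=2,\ w=\infty\}$ and the segment $e=\{x=1,\ 0\leq w\leq1\}$. So the $d$-th power $(\Lambda^d,\partial\Lambda^d)$ of this pair has $H_d=H_1(\Lambda,\Lambda_0)^{\otimes d}$.

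The functions $(x_i,w_i)$ map the fibre of $\wX$ over $\zeta$ to $\Lambda^d$. They send $\wB$ into $\partial\Lambda^d$ and $E_{[d],\zeta}$ into $(\{1\}\times\PP^1)^d$. The chain \eqref{eq:face} goes to the tensor with $e$ in the positions of $S$ and $c$ elsewhere. These tensors are independent, which settles the case $\zeta\notin Z$. If $\zeta\in Z$, we must also work modulo the image of $H_d$ of the pair $(\PP^1,\{0,1\})^d$. This image is the line spanned by $e^{\otimes d}$, so the tensors with $S\neq[d]$ stay independent.
\end{proof}

\begin{defn}
Let $C_Z$ be the direct summand of $H^n(V,Y)$ on which $\iota$ acts by $(-1)^d$.
\end{defn}

\begin{prop}\label{prop:C}
The motive $C_Z$ is the image of $M\to H^n(V,Y)$. The dual of its Betti realization has the basis $\gamma$, $\Delta_\zeta$ ($\zeta\in Z$). There is an exact sequence of motives
\begin{equation}\label{eq:C}
0\to H^0(Z)\to C_Z\to\Q(-n)\to0,
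\end{equation}
in which the dual of the first map sends $\Delta_\zeta$ to $[\zeta]$ and $\gamma$ to $0$.
\end{prop}

\begin{proof}
Consider the exact sequence
\[
H^{n-1}(Y^+,Y)\to M\to H^n(V,Y)\to H^n(Y^+,Y).
\]
The involution acts by $(-1)^d$ on $M$, and by $(-1)^{d+1}$ on the last term (Lemma~\ref{lem:parity}). So $C_Z$ is the image of $M$. Its dual is then the kernel computed in Lemma~\ref{lem:kernel}. As $\gamma$ lies in this kernel, $\mathrm{Res}$ factors through a surjection $C_Z\to\Q(-n)$.

For $\zeta\in Z$, let $p_\zeta$ be the point $z=\zeta$, $w_1=\dots=w_d=0$. Exactly $n$ components of $Y$ pass through it, namely $E_{[d],\zeta}$ and the $\{w_i=0\}$, and they are transverse there. The $p_\zeta$ form a subscheme isomorphic to $Z$. Taking the boundary successively along these components gives a map $H_n(V,Y)\to H_0(Z)$. It is composed of connecting maps of triples and excision isomorphisms, so it is dual to a morphism of motives $H^0(Z)\to H^n(V,Y)$. Compose this morphism with the projection onto $C_Z$.

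The classes of $\Delta_\zeta$ and $\gamma$ in $H_n(V,Y)$ have eigenvalue $(-1)^d$ under $\iota$. Near $p_\zeta$ the chain $\Delta_\zeta$ is the orthant $v_0,w_1,\dots,w_d>0$, so its iterated boundary is $[\zeta]$, up to a sign independent of $\zeta$. The iterated boundary of $\gamma$ is zero. Hence \eqref{eq:C} is exact in the Betti realization, and so it is exact.
\end{proof}

\subsection{The period matrix}
For $1\leq k\leq N$ put $\eta_k=\kappa^{-1}k^nz^{k-1}(1-z)\,\omega$. By Lemma~\ref{lem:regular} and Proposition~\ref{prop:C}, the forms $\eta_k$ and $\omega$ have classes in $(C_Z)_{\mathrm{dR}}$. On $\Delta_\zeta$, each integration over an $x_i$ contributes $-N\log r$. Since
\begin{equation}\label{eq:log}
\int_0^1r^{k-1}(-\log r)^e\,dr=\frac{e!}{k^{e+1}},
\end{equation}
we find
\begin{equation}\label{eq:periods}
\int_{\Delta_\zeta}\eta_k=\zeta^k,\qquad\int_{\Delta_\zeta}\omega=\kappa\Li_n(\zeta),\qquad\int_\gamma\eta_k=0,\qquad\int_\gamma\omega=(2\pi i)^n.
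\end{equation}
The matrix $(\zeta^k)$ is invertible. So $\eta_1,\dots,\eta_N,\omega$ is a basis of $(C_Z)_{\mathrm{dR}}$ when $Z=\mu_N$.

When $Z=\{\zeta\}$, the bases $(\eta_N,\omega/\kappa)$ and $(\Delta_\zeta,\kappa\gamma)$ give $C_Z$ the period matrix of Theorem~\ref{thm:smooth}.

\subsection{Proof of Theorem~\ref{thm:motive}}
Take $Z=\mu_N$, extend the coefficients to $\Q(\chi)$, and put $\xi=e^{2\pi i/N}$. The class $\sum_m\overline\chi(m)[\xi^m]$ spans a Galois-stable line in $H_0(\mu_N)\otimes\Q(\chi)$. It therefore defines an Artin quotient $\Q_\chi$ of $H^0(\mu_N)$ of rank one, with period $\mathfrak g=\sum_m\overline\chi(m)\xi^m$. Let $C'$ be the quotient of $C_{\mu_N}$ by the kernel of $H^0(\mu_N)\to\Q_\chi$. It is an extension of $\Q(-n)$ by $\Q_\chi$. We define
\[
C(n,\chi)=C'\otimes\Q_\chi^\vee.
\]

The dual of the Betti realization of $C'$ has the basis $\Delta_\chi=\sum_m\overline\chi(m)\Delta_{\xi^m}$ and $\kappa\gamma$. Since $\chi$ is primitive, $\sum_m\overline\chi(m)\xi^{mk}=\chi(k)\mathfrak g$ for all $k$. Pairing with $\eta_1$ and $\omega/\kappa$ thus gives the matrix
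\[
\begin{pmatrix}\mathfrak g&\mathfrak g\,L(n,\chi)\\0&(2\pi i)^n\end{pmatrix}.
\]
The twist divides it by $\mathfrak g$, as required.

Suppose that $\chi(-1)=(-1)^{n-1}$ and that $C'$ splits. Then for some $c\in\Q(\chi)$, the class $\Delta_\chi+c\gamma$ spans a Hodge substructure of type $(0,0)$ of the dual. By (F3), $\omega$ lies in $F^n$, so its pairing with this class is zero in $\Q(\chi)\otimes_\Q\C$. Apply the map $s\mapsto\frac12(s+(-1)^{n-1}\overline s)$ to the second factor, and then multiply the two factors. This map kills $(2\pi i)^n$, so we obtain
\[
0=\frac12\sum_m\overline\chi(m)\bigl(\Li_n(\xi^m)+(-1)^{n-1}\Li_n(\xi^{-m})\bigr)=\mathfrak g\,L(n,\chi).
\]
But $L(n,\chi)\neq0$ by the Euler product. \qed

\section{A smooth model for odd zeta values}\label{sec:smooth}
We prove Theorem~\ref{thm:smooth}. Let $n\geq3$ be odd, let $N$ be the order of the given root of unity, and let $Z$ consist of that root. Now $d$ is even, so $C_Z$ is the $\iota$-invariant part of $H^n(V,Y)$. It is thus the cohomology of the quotient pair, and we must remove the singularities of the quotient without changing $H^n$.

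The fixed locus of $\iota$ in $X\cap\{z\neq0\}$ is the curve $x_1^2=\dots=x_d^2=z^N$, which is \'etale over $\Gm$. Let $\Theta$ be the closure in $V$ of its part over $z^N\neq0,1$. This is a curve with no complete component, and $\Theta\cap Y$ is finite.

\begin{lem}\label{lem:fixed}
Over $\C$, the fixed locus $\Pi$ of $\iota$ in $V\setminus(Y\cup\Theta)$ is a finite disjoint union of smooth projective toric varieties.
\end{lem}

\begin{proof}
A point of $\Pi$ lies over a point of $X$ with $z=\zeta\in\mu_N$ and all $x_i=\pm1$. Let $S=\{i:x_i=1\}$. If $S=\emptyset$, then $\pi$ is an isomorphism near this point, which belongs to the fixed curve. So $S\neq\emptyset$, and the fibre of $\pi$ is a copy of $\Phi_S$ in $E_{S,\zeta}$. By Lemma~\ref{lem:E}, the fixed locus in this fibre is the disjoint union over $J\subset S$ of the projective varieties
\[
\{(\tfrac12,\dots,\tfrac12)\}\times\Pi_J\ \subset\ \Phi_{S,J}.
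\]
On the fixed curve $w_i=1/(1+x_i)$. So the strict transform of that curve meets the fibre only in the point with $J=\emptyset$.

The pieces with $J\neq\emptyset$ miss $\wB$, because on them every $w_i$ is $\frac12$ or $\infty$. Such a piece lies in $E_{[d],\zeta}$ if $S=[d]$, and misses it otherwise. It lies in $E_{\emptyset,\zeta}$ if $J=S$, and misses it otherwise. So each piece is either contained in $V\setminus(Y\cup\Theta)$ or disjoint from it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We have $H^k(\Theta,\Theta\cap Y)=0$ for $k\geq2$. Since $n\geq3$, the sequence of the triple gives $H^n(V,Y\cup\Theta)\simeq H^n(V,Y)$.

Let $V'$ be the blow-up of $V$ along $\Pi$. The centre is smooth, projective, defined over $K$ and disjoint from $Y'=Y\cup\Theta$. The blow-up adds to the relative cohomology only even shifts of the cohomology of components of $\Pi$. By Lemma~\ref{lem:fixed} these lie in even degrees, so $H^n(V',Y')\simeq H^n(V,Y)$.

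The involution acts by $-1$ on the normal bundle of $\Pi$. Its fixed locus in $V'\setminus Y'$ is therefore the exceptional divisor, along which it acts as a reflection. Hence the quasi-projective variety $U=V'/\iota$ is smooth outside $U_0=Y'/\iota$, and
\[
H^n(U,U_0)\simeq H^n(V',Y')^\iota\simeq C_Z.
\]

Choose a projective compactification $\overline U$ whose boundary is the support of a Cartier divisor. By Hironaka's theorem \cite{Ko}, there is a smooth projective variety $\mathcal X\to\overline U$, isomorphic over $U\setminus U_0$, in which the complement of $U\setminus U_0$ is a simple normal crossing divisor. Let $\mathcal A$ be the preimage of $\overline U\setminus U$, and let $\mathcal B$ be the union of the other components. The morphism $\mathcal X\setminus\mathcal A\to U$ is proper, and the preimage of $U_0$ is $\mathcal B\setminus\mathcal A$. By (F1),
\[
H^n(\mathcal X\setminus\mathcal A,\mathcal B\setminus\mathcal A)\simeq C_Z.
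\]
The extension and its period matrix are given by \eqref{eq:C} and \eqref{eq:periods}. For $N=1$ it is nonsplit by Theorem~\ref{thm:motive}.
\end{proof}

\section{Linear forms -- I: A motivic proof of Theorem~\ref{thm:forms}(a)}\label{sec:I}
Take $K=\Q$ and $Z=\mu_N$, and let $F\in I^t$. By Lemma~\ref{lem:regular}, $\omega_{F,t}$ is regular on $V$. Its integrals over the $\Delta_\zeta$ therefore converge absolutely, by (F2). Its class in $H^n_{\mathrm{dR}}(V,Y)$ comes from $M_{\mathrm{dR}}$, so it lies in $(C_Z)_{\mathrm{dR}}$ by Proposition~\ref{prop:C}. No symmetry of $F$ is needed for this. In cohomology we can thus write
\[
\omega_{F,t}=a_1\eta_1+\dots+a_N\eta_N+b\,\omega\qquad(a_k,b\in\Q).
\]
Pair this with $\gamma$. Integration over the circles $|x_i|=2$ replaces $F$ by $F_0$, so
\begin{equation}\label{eq:b}
b=\frac1{(2\pi i)^n}\int_\gamma\omega_{F,t}=-\operatorname*{Res}_{z=1}\frac{F_0(z)\,dz}{(1-z)^{t+1}}=b_{F,t}.
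\end{equation}
Pairing with $\Delta_\zeta$ and using \eqref{eq:periods} gives the assertion. \qed

\section{Linear forms -- II: Calculation of the coefficients}\label{sec:II}

\subsection{The simple pole case}
For $a\geq1$, both $x^a\,dx/x$ and $(z^N/x)^a\,dx/x$ have integral $(1-z^{Na})/a$ over $[z^N,1]$. Together with \eqref{eq:log}, this gives the integral of every monomial.

\begin{lem}\label{lem:monomial}
We have
\[
\int_{\Delta_\zeta}z^k\omega=\kappa\Bigl(\Li_n(\zeta)-\sum_{j=1}^k\frac{\zeta^j}{j^n}\Bigr).
\]
Suppose that $\alpha\neq0$ has exactly $e$ zero entries, and define integers $p_j$ by
\[
\frac{z^{k+1}}{1-z}\prod_{\alpha_i\neq0}\bigl(1-z^{N|\alpha_i|}\bigr)=\sum_{j=1}^{k+N|\alpha|}p_jz^j.
\]
Then
\[
\int_{\Delta_\zeta}m_{k,\alpha}\,\omega=\frac{N^e\,e!}{\prod_{\alpha_i\neq0}|\alpha_i|}\ \sum_j\frac{p_j\,\zeta^j}{j^{e+1}}.
\]
\end{lem}

In these formulas each denominator is a product of $n$ positive integers, none of which exceeds the degree of the monomial.

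\subsection{Lowering the order of the pole}
Let $D$ be the derivation of $\cO$ with $Dz=z$, $Dx_i=Nx_i$ and $Dy_i=0$. In the coordinates $(z,y_1,\dots,y_d)$ it is $z\,\partial/\partial z$. It multiplies $m_{k,\alpha}$ by $k+N\alpha^+$, where $\alpha^+=\sum_i\max(\alpha_i,0)$.

\begin{lem}\label{lem:reduce}
Suppose that $F=\sum c_{k,\alpha}m_{k,\alpha}$ is divisible by $h^t$, and put
\[
F^\flat=(-1)^t\sum_{k,\alpha}\binom{k+N\alpha^+}{t}c_{k,\alpha}\,m_{k,\alpha}.
\]
Then $\omega_{F,t}-F^\flat\omega=d(f\theta_0)$ for some $f\in R$, and this difference has integral zero over every $\Delta_\zeta$.
\end{lem}

\begin{proof}
Let $t\geq1$ and $F_1=-(D-t+1)F/t$. Then $h^{t-1}$ divides $F_1$, and direct differentiation gives
\[
\frac{zF}{(1-z)^{t+1}}-\frac{zF_1}{(1-z)^{t}}=\frac1t\,D\Bigl(\frac{zF}{(1-z)^t}\Bigr).
\]
Multiplying by $\dlog z\wedge\bigwedge_i\dlog x_i=(-1)^d\dlog z\wedge\bigwedge_i\dlog y_i$, we get
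\[
\omega_{F,t}-\omega_{F_1,t-1}=\frac{(-1)^d}{t}\,d\Bigl(\frac{F}{(1-z)^t}\,\theta_0\Bigr).
\]

In the coordinates $(r,y)$, the domain $\Delta_\zeta$ is given by $0<y_i<1$ and $0<r<(\min_iy_i)^{1/N}$. Both forms on the left are absolutely integrable, so we may integrate first in $r$. The primitive $zF/(1-z)^t$ vanishes at $r=0$. At the other endpoint $r<1$ and some $x_i$ equals $1$, so it vanishes there too.

After $t$ such steps we reach $(-1)^tD(D-1)\cdots(D-t+1)F/t!$, which is $F^\flat$.
\end{proof}

\subsection{Arbitrary elements of $I^t$}
For a nonzero $f\in\cO[1/(1-z)]$, substitute $x_i=1-(1-z)w$, keeping $z$ and the other $x_j$ as variables. Let $\ord_if$ be the order of the result along $z=1$. This is a valuation.

\begin{lem}\label{lem:ord}
An element $F\in\cO$ lies in $I^t$ if and only if $\ord_iF\geq t$ for all $i$. Hence $R$ consists of the $f\in\cO[1/(1-z)]$ with $\ord_if\geq0$ for all $i$.
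\end{lem}

\begin{proof}
Both conditions depend only on $F$ modulo $(1-z)^t$. There we can write $F$ uniquely as $\sum_{s<t}(1-z)^sP_s$, where the $P_s$ are Laurent polynomials in $x_1,\dots,x_d$. We have $\ord_iF\geq t$ exactly when $(1-x_i)^{t-s}$ divides $P_s$ for all $s$. We have $F\in I^t$ exactly when $h^{t-s}$ divides $P_s$ for all $s$. The $1-x_i$ are pairwise coprime, so the conditions agree.
\end{proof}

\begin{lem}\label{lem:decompose}
Let $F\in I^t$ have integer coefficients. Then $\omega_{F,t}=\sum_{s=0}^t\omega_{H_s,s}$, where $H_s\in\cO$ has integer coefficients, is divisible by $h^s$, and has degree at most $\deg F+dNt$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the convex set $\{\alpha\in\R^d:N|\alpha|\leq\deg F\}$. Let $\mathcal L$ be the $\Z$-span of the $m_{k,\alpha}$ with $\alpha\in\mathcal P$ and of degree at most $\deg F+dNt$. We show that for $1\leq s\leq t$, every $G\in\mathcal L\cap I^s$ can be written as $H_s+(1-z)G'$, with $H_s\in\mathcal L$ divisible by $h^s$ and $G'\in\mathcal L\cap I^{s-1}$. Starting from $G=F$, this proves the lemma.

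We have $G|_{z=1}=h^s\overline P$ for a Laurent polynomial $\overline P$ with integer coefficients. The Newton polytope of $h^s\overline P$ is the sum of $[0,s]^d$ and that of $\overline P$, and it lies in $\mathcal P$. Lift $\overline P$ to $P\in\cO$ by $x^\alpha\mapsto m_{0,\alpha}$. Then $\deg P\leq\deg F$, and $H_s=h^sP$ lies in $\mathcal L$.

The ring $\cO$ is a free $\Q[z]$-module on the $m_{0,\alpha}$, and $G-H_s$ vanishes at $z=1$. So $G'=(G-H_s)/(1-z)$ lies in $\mathcal L$. It lies in $I^{s-1}$ by Lemma~\ref{lem:ord}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}(b)]
Put $H=\sum_sH_s^\flat$, where $H_s^\flat$ is formed with the exponent $s$. If $h^t$ divides $F$, put instead $H=F^\flat$. In either case $H$ has integer coefficients and degree at most $\delta$, and $H\omega$ has the same integrals over the $\Delta_\zeta$ as $\omega_{F,t}$.

In Lemma~\ref{lem:reduce}, the coefficients of $F^\flat$ with $\alpha=0$ have sum $(-1)^t\sum_k\binom ktc_{k,0}=b_{F,t}$. By \eqref{eq:b}, the number $b_{F,t}$ is additive in the form $\omega_{F,t}$. So the corresponding sum for $H$ is $b_{F,t}$, which is therefore an integer.

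Now apply Lemma~\ref{lem:monomial} to $H$ and collect the powers $\zeta^j$ according to $j$ modulo $N$. This computes the $a_k$, which are unique because the matrix $(\zeta^k)$ is invertible. Every denominator that occurs divides $\ell_\delta^{\,n}$.
\end{proof}

\begin{rem}
For $t=0$ the bound is the best uniform one, up to the constant factor $\kappa$. Indeed, $F=z^{j-1}(1-z)$ has degree $j$ and integral $\kappa\zeta^j/j^n$. If an integer $q$ clears the denominators of the $a_k$ for all integral $F$ of degree at most $\delta$, then $\ell_\delta^{\,n}$ must divide $\kappa q$.
\end{rem}

\section{Linear forms -- III: Other domains and other integrands}\label{sec:III}

\subsection{Proof of Theorem~\ref{thm:forms}(c)}
By Lemma~\ref{lem:regular}, it suffices to find a primitive in $R\theta_0+\dots+R\theta_d$. By Lemmas~\ref{lem:reduce} and~\ref{lem:decompose}, whose reductions preserve $b_{F,t}$, we may assume that $t=0$ and $F=m_{k,\alpha}$.

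If $\alpha=0$, then $b_{F,0}=1$ and
\[
(z^k-1)\,\omega=\pm\,d\Bigl(\sum_{j=1}^k\frac{z^{j-1}}{j}\,\theta_0\Bigr).
\]
Otherwise $b_{F,0}=0$. Choose $i$ with $a=|\alpha_i|\neq0$. Put $m=F/x_i^a$ if $\alpha_i>0$, and $m=F$ if $\alpha_i<0$. In the coordinates $(z,x)$, the function $m(1-x_i^a)$ differs from $\pm F$ by a function independent of $x_i$. Hence
\[
F\omega=\pm\frac1a\,d\bigl(m\,(1+x_i+\dots+x_i^{a-1})\,\theta_i\bigr).
\]
This completes the proof of Theorem~\ref{thm:forms}. \qed

\subsection{Proof of Corollary~\ref{cor:polygon}}
Take $n=2$, and write $p=u+iv$ and $p'=u-iv$. The rotation invariants of $K[p,p']$ are identified with $\cO\otimes K$ by
\[
z=pp',\qquad x_1=p^N,\qquad y_1=p'^N.
\]
The two meanings of $F_0$ then agree, and $\omega=2iN\,du\wedge dv/(1-u^2-v^2)$. The map from the plane to $\Spec(\cO\otimes K)$ is \'etale at $p=p'=1$, and $I$ generates the maximal ideal of the image point. So the vanishing hypothesis says that $F\in I^t\otimes K$.

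Let $W$ be the blow-up of $\Spec K[p,p']$ at the $N$ points $(\xi^m,\xi^{-m})$, with the strict transform of the conic $pp'=1$ removed. Along each exceptional curve $1-z$ has order one and $1-x_1$ vanishes. So $h/(1-z)$ is regular on $W$. By Theorem~\ref{thm:forms}(c), extended $K$-linearly, we have $\omega_{F,t}-b_{F,t}\,\omega=d\theta$ for a regular $1$-form $\theta$ on $W$ defined over $K$.

Consider the regular $N$-gon with these vertices. At a vertex, the tangent line of the conic meets the tangent cone of the polygon only at its apex. So the closure of the lifted interior of the polygon is a compact $2N$-gon in $W(\C)$. Its corners are $K$-rational. Its sides lie on the exceptional curves and on the strict transforms of the side lines. All these curves are affine lines over $K$: each exceptional curve has lost one rational point, and each side line meets the conic only at two vertices, transversally.

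The form $\theta$ thus has a polynomial primitive over $K$ on each side. By Stokes' theorem, the integral of $d\theta$ over the polygon lies in $K$. By rotation invariance, so does its integral over $\mathcal T$.

It remains to evaluate the case $F=1$, $t=0$. Put $\beta=\pi/N$. Polar coordinates, the identity $\Cl_2(2s)=-2\int_0^s\log(2\sin\phi)\,d\phi$ and the duplication formula for $\Cl_2$ give
\begin{align*}
\int_{\mathcal T}\frac{du\,dv}{1-u^2-v^2}
&=-\frac12\int_{-\beta}^{\beta}\log\frac{\sin(\beta+\phi)\sin(\beta-\phi)}{\cos^2\phi}\,d\phi\\
&=\tfrac12\Cl_2(4\beta)+\Cl_2(\pi-2\beta)=\Cl_2(2\beta).
\end{align*}
Dividing $\omega_{F,t}-b_{F,t}\,\omega$ by $2iN$, we obtain the corollary. \qed

\subsection{Proof of Proposition~\ref{prop:max}}
Take $f\in R'\setminus R$. By Lemma~\ref{lem:ord}, we may assume after renumbering that $\ord_1f=-m<0$. With $w=(1-x_1)/(1-z)$ we have
\[
f=(1-z)^{-m}\bigl(\overline f+O(1-z)\bigr),\qquad0\neq\overline f\in\Q[w,x_2^{\pm1},\dots,x_d^{\pm1}].
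\]
Write $\overline f^{\,2}=\sum_{k=0}^{k_0}Q_kw^k$. Regard the $Q_k$ as elements of $\cO$ by replacing $x_j^{-1}$ with $y_j$. Let $P$ be a power of $\prod_{j\geq2}(1-x_j)$ so high that $P(1-z)^{2m-1}f^2$ and all the $Pw^k/(1-z)$ with $k\leq k_0$ have $\ord_j\geq0$ for $j\geq2$.

The Laurent polynomial $\int_0^N\overline f^{\,2}\,dw$ is positive at a generic real point, so it is not zero. After multiplying $P$ by a monomial in the $x_j,y_j$ with $j\geq2$, we may therefore assume that
\begin{equation}\label{eq:ct}
P|_{z=1}\int_0^N\overline f^{\,2}\,dw\quad\text{has nonzero constant term.}
\end{equation}
Put
\[
g=\frac{x_1P}{1-z}\sum_kQ_kw^k.
\]
The difference $g-P(1-z)^{2m-1}f^2$ has $\ord_1\geq0$, because the simple poles cancel. It has $\ord_j\geq0$ for $j\geq2$ by the choice of $P$. So it lies in $R$, and hence $g\in R'$.

On $\Delta_\zeta$ we have $|1-z^N|\leq N|1-z|$. So the integral of $|g|\,dx_1/x_1$ over $[z^N,1]$ is bounded, and $g\omega$ is absolutely integrable because $n-1\geq2$. Moreover,
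\[
\int_{z^N}^1g\,\frac{dx_1}{x_1}=P\sum_k\frac{Q_k}{k+1}\,(1+z+\dots+z^{N-1})^{k+1}=:F.
\]
This is an element of the ring $\cO$ for the weight $n-1$, in the variables $z$ and $x_j,y_j$ with $j\geq2$. The number $b_{F,0}=F_0(1)$ is the constant term in \eqref{eq:ct}. By Theorem~\ref{thm:forms}(a) in weight $n-1$, a rational multiple of $g$ has the required integrals. \qed

\begin{thebibliography}{EMN}

\bibitem[BD]{BD} A. Beilinson and P. Deligne, \emph{Interpr\'etation motivique de la conjecture de Zagier reliant polylogarithmes et r\'egulateurs}, in Motives, Proc. Sympos. Pure Math. 55, Part 2, 1994.

\bibitem[Be]{Be} F. Beukers, \emph{A note on the irrationality of $\zeta(2)$ and $\zeta(3)$}, Bull. London Math. Soc. 11 (1979).

\bibitem[Br13]{Br13} F. Brown, \emph{Dedekind zeta motives for totally real number fields}, Invent. Math. 194 (2013).

\bibitem[Br16]{Br16} F. Brown, \emph{Irrationality proofs for zeta values, moduli spaces and dinner parties}, Mosc. J. Comb. Number Theory 6 (2016).

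\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. 1 (1995).

\bibitem[DG]{DG} P. Deligne and A. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

\bibitem[Du]{Du} C. Dupont, \emph{Odd zeta motive and linear forms in odd zeta values}, with a joint appendix with D. Zagier, Compos. Math. 154 (2018); arXiv:1601.00950.

\bibitem[DF]{DF} C. Dupont and J. Fres\'an, \emph{A construction of the polylogarithm motive}, arXiv:2305.00789.

\bibitem[Es1]{Es1} P. Eskandari, \emph{On two families of period integrals related to Catalan's constant}, arXiv:2609.26308.

\bibitem[Es2]{Es2} P. Eskandari, \emph{Improved rational approximations to Catalan's constant}, arXiv:2609.26354.

\bibitem[EMN]{EMN} P. Eskandari, V. K. Murty and Y. Nemoto, \emph{Mixed motives and linear forms in the Catalan constant}, arXiv:2510.20648.

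\bibitem[Fa]{Fa} A. Fauzan, \emph{$\zeta(5)$ is irrational}, preprint, 2026.

\bibitem[Go]{Go} A. Goncharov, \emph{Volumes of hyperbolic manifolds and mixed Tate motives}, J. Amer. Math. Soc. 12 (1999).

\bibitem[GM]{GM} A. Goncharov and Yu. Manin, \emph{Multiple $\zeta$-motives and moduli spaces $\overline{\mathcal M}_{0,n}$}, Compos. Math. 140 (2004).

\bibitem[HM]{HM} A. Huber and S. M\"uller-Stach, \emph{Periods and Nori motives}, Springer, 2017.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, Princeton University Press, 2007.

\bibitem[OA]{OA} OpenAI, \emph{Catalan's constant is irrational}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Te]{Te} T. Terasoma, \emph{Mixed Tate motives and multiple zeta values}, Invent. Math. 149 (2002).

\end{thebibliography}

\end{document}
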